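\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\EX}{\operatorname{EX}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\begin{document}

\title{Shorter Roads to Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2004, Aaronson proved that two Bayesians with a common prior can agree
within $\eps$ about the expectation of a $[0,1]$ variable, with probability
$1-\delta$, after exchanging $O(1/(\delta\eps^{2}))$ bits. He asked whether
order $1/\eps^{2}$ bits, or even order $1/\eps$, are ever necessary. We show
that for agents with independent inputs the answer is no: about
$1/\eps^{2/3}$ bits suffice, up to logarithmic factors, whatever the variable.
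The same holds for inputs with bounded odds ratio, and for inputs that are
independent given a hidden state with boundedly many values. The messages are
found using the saddle point theorem of the calculus of variations.

We also improve two of Aaronson's bounds for \textit{arbitrary} priors. In the
communication bound, the factor $1/\delta$ drops to
$\log(1/\delta)\log\log(1/\delta)$. And the time needed for computationally
bounded agents to simulate a Bayesian agreement protocol drops from exponential
in $1/(\delta^{3}\eps^{6})$ to exponential in $1/(\delta\eps^{2})$ times a
logarithm. Whether the exponent $2$ in the communication bound can be lowered
for every prior remains open.
\end{abstract}

\section{Introduction}

Suppose Alice and Bob want to stop disagreeing as soon as possible. What should
they say to each other? They start from the same prior, they are honest, and
they update by Bayes' rule. So by Aumann's theorem \cite{aumann}, their
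estimates will coincide once those estimates are common knowledge. The obvious
plan, due to Geanakoplos and Polemarchakis \cite{gp}, is for them to take turns
saying what they currently think.

Aaronson \cite{aaronson} showed that this plan works quickly, no matter how much
the agents know. While they disagree by $\eps$, their estimates perform a fair
random walk with steps of size about $\eps$, and such a walk cannot go on inside
$[0,1]$ for much more than $1/\eps^{2}$ steps. He also gave an example, with
independent uniform inputs, in which the plan does take nearly that long. But
his lower bound for general protocols was only $\Omega(\log1/\eps)$.

Later work has carried this argument in several directions. Frongillo, Neyman,
and Waggoner \cite{fnw} gave conditions under which agreement implies accuracy.
Collina, Goel, Gupta, and Roth \cite{cggr} recovered the $1/(\delta\eps^{2})$
bound from calibration assumptions weaker than Bayesian rationality. Nayebi
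\cite{nayebi} treated many agents and tasks without a common prior, and Bedaywi,
Emmons, Haghtalab, and Russell \cite{behr} studied conversations aimed at good
decisions. As far as we know, however, the original communication and simulation
bounds for two Bayesians have not been improved, even for independent inputs.

Our starting point is that the agents need not wait for the random walk to
finish. Bob can search for a message so delicately balanced that, if Alice
happens to give one particular reply, there is nothing left to argue about.

\subsection{Summary of Results}

Sections \ref{SLICE}--\ref{PROTOCOL} prove our main result, Theorem \ref{main}.
If the prior has odds ratio at most $K$ (independent inputs have $K=1$), then
\[
O\left(  \frac{K^{5/3}}{\eps^{2/3}}\log\frac{K}{\eps\delta}\log\frac{1}{\delta
}\right)
\]
bits suffice for agreement within $\eps$ with probability $1-\delta$. Thus the
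lower bounds of $\Omega(1/\eps)$ and $\Omega(1/\eps^{2})$ contemplated in
\cite{aaronson} are both false for independent inputs. Corollary \ref{hidden}
extends this to conditionally independent inputs.

Section \ref{PEEL} drops all assumptions on the prior. Theorem \ref{peel} shows
that $O(\eps^{-2}\log(1/\delta)\log\log(4/\delta))$ bits always suffice, an
exponential improvement in the dependence on $\delta$.

Section \ref{COMPUT} concerns computation, again for arbitrary priors. Let
$R=\lceil1/(\delta\eps^{2})\rceil$. Aaronson showed that agents who can only
sample and evaluate can imitate a Bayesian agreement protocol, up to bias
$\zeta$, using $\exp(O(R^{3}\log1/\eps+R\log1/\zeta))$ subroutine calls. He
conjectured that the $R^{3}$ could be lowered to $R^{2}$ or even $R$. Theorem
\ref{sim} achieves $\exp(O(R\log R))/\zeta$ calls, for a protocol that uses
binomial noise where his used triangular noise.

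Section \ref{OPEN} describes what we were unable to prove.

\section{Preliminaries}

Alice holds $x\in X$ and Bob holds $y\in Y$, where $X,Y$ are finite and $(x,y)$
is drawn from a common prior $\D$. Inputs of probability zero are discarded. The
agents care about a function $f:X\times Y\rightarrow[0,1]$. As in the attenuated
and smoothed protocols of \cite{aaronson}, they may use private coins to choose
their messages. Given a transcript $M$, their expectations are
\[
E_{A}=\EX[f\mid x,M],\qquad E_{B}=\EX[f\mid y,M].
\]
They $(\eps,\delta)$\textit{-agree} if $\Pr[|E_{A}-E_{B}|>\eps]\leq\delta$.
Throughout, $0<\eps,\delta\leq1/2$, and the bit counts in our theorems are
worst-case.

The probability of a transcript given $(x,y)$ factors as $p(x)q(y)$. So the
posterior after any transcript is proportional to $p(x)q(y)\D(x,y)$, and an
agent's own coins tell it nothing further about the other's input. We can regard
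this posterior as the prior for the rest of the conversation. Call a
distribution \textit{settled} if agents who have it as their prior
$(\eps,\delta/2)$-agree without saying anything.

Following Aaronson, we track the expectation of an eavesdropper who sees only
the transcript. Let $c=\EX[f]$ and $c^{\prime}=\EX[f\mid M]$, and define the
\textit{gain} of a protocol to be
\[
\Pr[\text{the posterior given }M\text{ is settled}]+\EX[(c^{\prime}-c)^{2}].
\]

\begin{lemma}
\label{iterate}Let $\mathcal{C}$ be a class of priors that is closed under
conditioning on transcripts. Suppose each prior in $\mathcal{C}$ has a protocol
of some length $\ell\geq1$ with gain at least $\rho\ell$. Then for each prior in
$\mathcal{C}$, the agents can $(\eps,\delta)$-agree using
$O(\rho^{-1}\log1/\delta)$ bits.
\end{lemma}

\begin{proof}
Run the protocol for the current posterior again and again, stopping once the
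posterior is settled. The stopping probabilities of the successive runs sum to
at most $1$. The eavesdropper's expectation is a martingale in $[0,1]$, so its
expected squared increments sum to at most $1/4$. Hence, from any starting prior
in $\mathcal{C}$, the expected total length is at most $5/(4\rho)$. Each single
run also has length at most $5/(4\rho)$.

Let a \textit{phase} consist of runs until the posterior is settled or more than
$5/(2\rho)$ bits have been sent. A phase uses at most $4/\rho$ bits, and by
Markov's inequality it ends unsettled with probability at most $1/2$. After
$\lceil\log_{2}(2/\delta)\rceil$ phases the posterior is unsettled with
probability at most $\delta/2$. Settled posteriors add at most $\delta/2$ to the
probability of disagreement.
\end{proof}

We say $\D$ has \textit{odds ratio at most} $K$ if
\[
\D(x,y)\D(x^{\prime},y^{\prime})\leq K\,\D(x^{\prime},y)\D(x,y^{\prime})
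\]
for all $x,x^{\prime},y,y^{\prime}$. This property survives multiplication by
$p(x)q(y)$, so it is closed under conditioning on transcripts. Summing over
$y^{\prime}$ gives $\D(y\mid x)\leq K\D(y\mid x^{\prime})$, and there is a
symmetric statement with the agents exchanged. Hence for all nonnegative
functions $p(x)$ and $q(y)$,
\begin{equation}
\EX[q\mid x]\leq K\EX[q\mid x^{\prime}],\qquad\EX[p\mid y]\leq K\EX[p\mid
y^{\prime}].\label{odds}
\end{equation}

\subsection{Miscellany}

For functions on $Y$ we write $\langle u,v\rangle=\EX[uv]$ and
$\Vert u\Vert^{2}=\langle u,u\rangle$, and gradients are taken with respect to
this inner product. A \textit{density} is a function $q\geq0$ on $Y$ with
$\EX[q]=1$. Let $\sigma(t)=1/(1+e^{-t})$. Then $\sigma(t)\leq e^{t}$ and
$0<\sigma^{\prime}(t)=\sigma(t)(1-\sigma(t))\leq e^{-|t|}$.

We use two results from the literature. The first is the finite-dimensional case
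of Rabinowitz's saddle point theorem.

\begin{theorem}
[{\cite[Theorem 4.6]{rabinowitz}}]\label{saddle}Let $H=H^{+}\oplus H^{-}$ be a
finite-dimensional real vector space with $H^{-}\neq0$, and let
$G:H\rightarrow\mathbb{R}$ be continuously differentiable. Suppose that

\begin{enumerate}
\item[(i)] $G\geq b$ on $H^{+}$;

\item[(ii)] $G(u)\rightarrow-\infty$ as $u\rightarrow\infty$ within $H^{-}$; and

\item[(iii)] every sequence along which $G$ is bounded and
$\nabla G\rightarrow0$ is bounded.
\end{enumerate}

\noindent Then there is a point at which $\nabla G=0$ and $G\geq b$.
\end{theorem}

\begin{theorem}
[\cite{nisan}]\label{gt}Using public coins and $O(\log n)$ bits of
communication, two parties can compare their $n$-bit integers with error
probability at most $1/3$.
\end{theorem}

\section{Communication Complexity}

Here is the idea behind the main theorem. A message from Bob multiplies the
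prior by a density $q$. If $q\leq B$, he can send that message with probability
$1/B$, so we think of it as costing $\log B$ bits. Suppose some cheap message
moves Alice's expectation by $s$. Then she can report her new expectation, and
the gain is about $s^{2}$.

Suppose instead that no cheap message does so. Then Alice's expectation stays in
a range of width about $s$, and it should land within $\eps$ of a well-chosen
target with probability about $\eps/s$. When it does, she says so. We would like
this news to bring \textit{Bob's} expectation to the target as well, for nearly
every $y$ that could have sent the message. If we can arrange that, the gain is
about $\eps/s$, and the two cases balance at $s=\eps^{1/3}$.

Arranging it means satisfying one equation for each $y$. Fortunately these
equations have a potential. Up to a positive factor, Bob's deviation from the
target at $y$ is the derivative, with respect to $q(y)$, of the fraction of
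Alice's inputs whose expectations lie above the target. So what we need is an
approximate critical point of that fraction, at a density that is not too large.

\subsection{The Slicing Lemma\label{SLICE}}

The usual way to find such a point is by density increment, as in work on nearly
regular subgraphs \cite{aks}: keep discarding the $y$'s where the derivative is
low. But each step costs a constant factor in the density, and there can be
polynomially many steps. The next lemma does exponentially better by accepting a
saddle point in place of a local maximum. Its extra variable $\theta$ will be
the target. The device of adding an indefinite quadratic form and looking for a
minimax value is familiar from Hamiltonian dynamics \cite{cz}.

Let $\mathcal{A}=\{\xi\in\mathbb{R}^{Y}:\EX[\xi]=1\}$. Functions in
$\mathcal{A}$ may take negative values, and a gradient on $\mathcal{A}$ is
defined only up to an additive constant.

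\begin{lemma}
\label{slice}Let $\Phi:\mathcal{A}\times\mathbb{R}\rightarrow\mathbb{R}$ be
continuously differentiable. Suppose there are numbers $\Lambda,C,\theta_{0}$
such that for all $\xi,\theta$,

\begin{enumerate}
\item[(a)] $\Phi(\xi,\theta)\leq\Lambda$ and
$\Phi(\xi,\theta_{0})+\Vert\xi\Vert^{2}/2\geq5$;

\item[(b)] $\Phi(\xi,\theta)\leq C-\theta^{2}/2$ and
$\Vert\nabla_{\xi}\Phi(\xi,\theta)\Vert\leq C(1+|\theta|)$.
\end{enumerate}

\noindent Let $0<\lambda\leq1/2$ and $B=e^{2\Lambda}/\lambda$. Then there exist
a density $q\leq B$ and numbers $\theta,\kappa$ such that, at the point
$(q,\theta)$,
\[
\Phi\geq1,\qquad\partial_{\theta}\Phi=0,\qquad\EX\left[  q\,|\nabla_{\xi}
\Phi-\kappa|\right]  \leq\lambda\ln B.
\]
\end{lemma}

Notice that neither $C$ nor $|Y|$ appears in the conclusion.

\medskip

\begin{proof}
Introduce a new variable $\gamma\in\mathbb{R}^{Y}$, and set
\[
\beta(\gamma)=\EX[\sigma(\gamma/\lambda)],\qquad G(\xi,\gamma,\theta)=\Phi
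(\xi,\theta)-\langle\xi,\gamma\rangle+\ln\beta(\gamma).
\]
Writing $\bar{\gamma}=\EX[\gamma]$, we first claim that
\begin{equation}
\ln\beta-\bar{\gamma}\leq-|\bar{\gamma}|+2\Vert\gamma-\bar{\gamma}
\Vert_{\infty}.\label{coerce}
\end{equation}
If $\bar{\gamma}\geq0$, this holds because $\beta\leq1$. If $\bar{\gamma}<0$, it
holds because $\ln\beta\leq\min\{0,\lambda^{-1}\max\gamma\}\leq2\max\gamma$.

We apply Theorem \ref{saddle} with the origin placed at
$(\xi,\gamma,\theta)=(1,1,\theta_{0})$, and with the complementary subspaces
\begin{align*}
H^{+}  & =\{(1+u,\,1-u,\,\theta_{0}):\EX[u]=0\},\\
H^{-}  & =\{(1+u,\,\bar{\gamma}+u,\,\theta):\EX[u]=0,\ \bar{\gamma},\theta
\in\mathbb{R}\}.
\end{align*}

For (i), take a point of $H^{+}$ and let $t=\Vert\xi\Vert^{2}=1+\Vert u\Vert^{2}$.
Then $\langle\xi,\gamma\rangle=2-t$. The one-sided Chebyshev inequality gives
$\Pr[u<1]\geq1/t$, so $\beta\geq1/(2t)$. By (a),
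\[
G\geq(5-t/2)-(2-t)-\ln2t=3+t/2-\ln2t\geq2.
\]

For (ii), on $H^{-}$ we have $\langle\xi,\gamma\rangle=\bar{\gamma}+\Vert u\Vert^{2}$.
So by (b) and (\ref{coerce}),
\[
G\leq C-\theta^{2}/2-\Vert u\Vert^{2}-|\bar{\gamma}|+2\Vert u\Vert_{\infty},
\]
which tends to $-\infty$ because $Y$ is finite.

For (iii), take a sequence along which $G$ is bounded and
$\nabla G\rightarrow0$. In this paragraph, implied constants may depend on all
the data. We have
\begin{equation}
\nabla_{\gamma}G=\frac{\sigma^{\prime}(\gamma/\lambda)}{\lambda\beta}
-\xi.\label{dgamma}
\end{equation}
Since $\sigma^{\prime}\leq\sigma$, the first term is at most
$1/(\lambda\Pr[y])$ at $y$. So $\xi$ stays bounded. Next, the mean-zero part of
$\nabla_{\xi}\Phi-\gamma$ tends to $0$, so
$\Vert\gamma-\bar{\gamma}\Vert=O(1+|\theta|)$ by (b). Hence by (\ref{coerce}),
\[
G=\Phi-\langle\xi,\gamma-\bar{\gamma}\rangle+(\ln\beta-\bar{\gamma}
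)\leq-\theta^{2}/2-|\bar{\gamma}|+O(1+|\theta|).
\]
As $G$ is bounded, so are $\theta$ and $\bar{\gamma}$, and therefore so is
$\gamma$.

Thus $G$ has a critical point $(q,\gamma,\theta)$ with $G\geq2$. At this point
$\partial_{\theta}\Phi=0$, and $\nabla_{\xi}\Phi-\gamma$ equals a constant
$\kappa$. By (\ref{dgamma}),
\[
0<q=\frac{\sigma^{\prime}(\gamma/\lambda)}{\lambda\beta}\leq\frac
{e^{-|\gamma|/\lambda}}{\lambda\beta}.
\]
So $q$ is a density. Taking logarithms and using $\EX[q\ln q]\geq0$, we get
\[
\EX[q|\gamma|]\leq\lambda\ln\frac{1}{\lambda\beta}.
\]
It follows that
\[
2\leq G\leq\Phi+\lambda\ln(1/\lambda)+(1-\lambda)\ln\beta\leq\Phi+1+\tfrac
{1}{2}\ln\beta.
\]
Therefore $\Phi\geq1$ and $\beta\geq e^{-2\Lambda}$. The latter says that
$1/(\lambda\beta)\leq B$, which gives both $q\leq B$ and
$\EX[q|\gamma|]\leq\lambda\ln B$.
\end{proof}

\subsection{Quiet Priors\label{QUIET}}

Fix $K\geq1$, and set
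\[
\Lambda=2000,\qquad s=\frac{\eps^{1/3}}{K^{5/6}},\qquad\eta=\Lambda\sqrt
{K}\,s,\qquad w=\frac{\eps}{4K^{2}}.
\]
Then $w\leq s$, $\eta\leq\Lambda$, and $w/\eta=s^{2}/(4\Lambda)$. Choose
$\lambda\leq1/2$ so that $B=e^{2\Lambda}/\lambda$ is an integer and
\begin{equation}
B\geq1+10/s,\qquad16\Lambda^{2}\lambda\ln B\leq\eps\delta/4.\label{choice}
\end{equation}
This can be done with $\log B=O(\log(K/(\eps\delta)))$.

Let $c\in[0,1]$ be any number, and let $h=f-c$. For $\xi\in\mathcal{A}$ and a
density $q$, define
\[
r_{\xi}(x)=\EX[\xi\mid x],\qquad g_{q}(x)=\frac{\EX[qh\mid x]}{r_{q}(x)}.
\]
When the prior is multiplied by $q$, the probability of $x$ is multiplied by
$r_{q}(x)$, and Alice's expectation becomes $c+g_{q}(x)$. If the odds ratio is
at most $K$, then $r_{q}\geq1/K$ everywhere by (\ref{odds}). Call the prior
\textit{quiet around} $c$ if $\EX[r_{q}g_{q}^{2}]\leq s^{2}$ for every density
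$q\leq B$.

\begin{lemma}
\label{quiet}Suppose $\D$ has odds ratio at most $K$ and is quiet around $c$.
Then there exist a density $q\leq B$ and a function $p:X\rightarrow[0,1]$ such
that $\pi=\EX[pq]=\Omega(s^{2})$, and the distribution $p(x)q(y)\D(x,y)/\pi$ is
settled.
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth function that equals $0$ on $(-\infty,0]$ and $1$ on
$[1,\infty)$, with $0\leq\varphi^{\prime}\leq2$. The target will be
$c+\eta\theta$. Define
\begin{align*}
z(x)  & =\EX[\xi\cdot(h-\eta\theta)\mid x],\\
\alpha(\xi,\theta)  & =\EX[\varphi(z/w)],\\
\Phi(\xi,\theta)  & =\Lambda\,\sigma(\theta)\,\alpha(\xi,\theta)-\max
\{0,|\theta|-8\}^{2}.
\end{align*}
Thus $\alpha$ is a smoothed count of Alice's inputs that lie above the target.
The factor $\sigma(\theta)$ pushes the target upward, so that it cannot come to
rest where Alice has no probability mass. Clearly $\Phi\leq\Lambda$, and
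condition (b) of Lemma \ref{slice} holds for some $C$.

\textbf{(I) The lemma applies.} We check the rest of condition (a) with
$\theta_{0}=-1$. Since $\Phi(\xi,-1)\geq0$, we may assume
$\Vert\xi\Vert^{2}\leq10$. For a density $q\leq B$, quietness and
Cauchy--Schwarz give
\[
\EX\bigl|\EX[qh\mid x]\bigr|=\EX[r_{q}|g_{q}|]\leq s.
\]
Let $\xi^{\prime}$ be $\xi$ clipped to $[-(B-1),B-1]$, so that
$\EX|\xi-\xi^{\prime}|\leq10/(B-1)\leq s$. Write $\xi^{\prime}=u_{+}-u_{-}$,
where $u_{\pm}=1+\max\{0,\pm\xi^{\prime}\}$. Each $u_{\pm}/\EX[u_{\pm}]$ is a
density bounded by $B$, and $\EX[u_{+}+u_{-}]\leq2+\sqrt{10}<6$. Since
$|h|\leq1$, we conclude that $\EX\bigl|\EX[\xi h\mid x]\bigr|\leq7s$. Hence
$\EX[\xi h\mid x]\geq-560s$ except with probability $1/80$.

Also $\EX[r_{\xi}]=1$ and $\EX[r_{\xi}^{2}]\leq10$. By Cauchy--Schwarz,
$1\leq1/2+\sqrt{10\Pr[r_{\xi}\geq1/2]}$, so $r_{\xi}\geq1/2$ with probability at
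least $1/40$. Thus with probability at least $1/80$,
\[
z=\EX[\xi h\mid x]+\eta r_{\xi}\geq-560s+1000s\geq w.
\]
Therefore $\Phi(\xi,-1)\geq\Lambda\sigma(-1)/80\geq5$.

\textbf{(II) Alice hits the target often.} Let $(q,\theta)$ be the point
supplied by Lemma \ref{slice}. From now on everything is evaluated there, so
that $z=r_{q}\cdot(g_{q}-\eta\theta)$. Since $\Phi\geq1$, both $\sigma(\theta)$
and $\alpha$ are at least $1/\Lambda$. The first fact gives $\theta>-8$. The
second gives $\theta<1$, for otherwise
\[
\alpha\leq\Pr[g_{q}>\eta]\leq\frac{K\EX[r_{q}g_{q}^{2}]}{\eta^{2}}\leq\frac
{1}{\Lambda^{2}}.
\]
So the last term of $\Phi$ vanishes near $\theta$, and $1-\sigma(\theta)\geq1/4$.

Let $p(x)=\frac{1}{2}\varphi^{\prime}(z(x)/w)$ and $\pi=\EX[pq]=\EX[pr_{q}]$.
Then $\partial_{\theta}\alpha=-2\eta\pi/w$. So the equation
$\partial_{\theta}\Phi=0$ says that
\begin{equation}
\pi=\frac{w}{2\eta}(1-\sigma(\theta))\,\alpha\geq\frac{w}{8\Lambda\eta}
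=\frac{s^{2}}{32\Lambda^{2}}.\label{mass}
\end{equation}

\textbf{(III) Both agents end near the target.} Let $E_{A},E_{B}$ be the agents'
expectations under $\D^{\ast}=pq\D/\pi$, and let $v=c+\eta\theta$. Wherever
$p>0$ we have $0\leq z\leq w$, and so
\[
E_{A}-v=z/r_{q}\in[0,Kw].
\]
For Bob, we have $E_{B}-v=U/W$, where
\[
U(y)=\EX[p\cdot(h-\eta\theta)\mid y],\qquad W(y)=\EX[p\mid y].
\]
Since $\EX[qW]=\pi$, inequality (\ref{odds}) gives $W\geq\pi/K$ everywhere. Let
$\bar{U}=\EX[qU]=\EX[pz]$. Then $0\leq\bar{U}\leq w\EX[p]\leq wK\pi$, so
$\bar{U}/W\in[0,K^{2}w]$. Consequently
\[
|E_{A}-E_{B}|\leq K^{2}w+\frac{|U-\bar{U}|}{W}=\frac{\eps}{4}+\frac{|U-\bar{U}
|}{W}.
\]
Now comes the reason for the definition of $\Phi$. Differentiating it gives
\[
\nabla_{\xi}\Phi=\frac{2\Lambda\sigma(\theta)}{w}\,U.
\]
Since $\Lambda\sigma(\theta)\geq1$, Lemma \ref{slice} provides a constant
$\kappa^{\prime}$ with $\EX[q|U-\kappa^{\prime}|]\leq w\lambda\ln B$. Hence
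$\EX[q|U-\bar{U}|]\leq2w\lambda\ln B$. Passing from $\D$ to $\D^{\ast}$
multiplies the probability of $y$ by $qW/\pi$. So by (\ref{mass}),
$\eta\leq\Lambda$, and (\ref{choice}),
\[
\EX_{\D^{\ast}}\left[  \frac{|U-\bar{U}|}{W}\right]  =\frac{\EX[q|U-\bar{U}
|]}{\pi}\leq16\Lambda\eta\lambda\ln B\leq\frac{\eps\delta}{4}.
\]
By Markov's inequality, $|U-\bar{U}|/W$ exceeds $\eps/2$ with probability at
most $\delta/2$ under $\D^{\ast}$. Therefore $\D^{\ast}$ is settled.
\end{proof}

\subsection{The Slicing Protocol\label{PROTOCOL}}

Lemma \ref{quiet} gives Bob a good message, but he can send it only with
probability $1/B$. To fix this, he removes that message's share of the prior and
looks for another message in what is left. Greedy removal of regular pieces is a
standard way to decompose graphs; see for example \cite{afklm,csaba}. What
matters for us is that Bob can do it alone, without any communication.

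\begin{theorem}
\label{main}For every $f$, and every $\D$ with odds ratio at most $K$, Alice and
Bob can $(\eps,\delta)$-agree after exchanging
\[
O\left(  \frac{K^{5/3}}{\eps^{2/3}}\log\frac{K}{\eps\delta}\log\frac{1}{\delta
}\right)
\]
bits.
\end{theorem}

\begin{proof}
By Lemma \ref{iterate}, it is enough to give a protocol of length $O(\log B)$
with gain $\Omega(s^{2})$.

Let $c=\EX_{\D}[f]$ and $\D_{1}=\D$. Bob privately goes through stages
$i=1,\ldots,B$, and may stop at any one of them. Let $\D_{i}$ be $\D$
conditioned on his reaching stage $i$. It is obtained by multiplying $\D$ by a
function of $y$, so it has odds ratio at most $K$. Choose a density $q_{i}\leq B$
with respect to $\D_{i}$ as follows. If $\D_{i}$ is quiet around $c$, take
$q_{i}$, together with $p_{i}$, from Lemma \ref{quiet}. Otherwise take a $q_{i}$
that violates quietness. These choices depend only on $f$ and $\D$, so both
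agents know them.

At stage $i$, Bob stops with probability $q_{i}(y)/B$. Averaged over $\D_{i}$,
this probability is exactly $1/B$. So he stops at some stage with probability
$1-(1-1/B)^{B}\geq1/2$. He tells Alice where he stopped, or that he never did.
If he stopped at stage $i$, the posterior is $q_{i}\D_{i}$, and Alice replies in
one of two ways.

If $\D_{i}$ is quiet, she says ``yes'' with probability $p_{i}(x)$ and ``no''
otherwise. By Lemma \ref{quiet}, she says ``yes'' with probability
$\Omega(s^{2})$, and the posterior is then settled.

If $\D_{i}$ is not quiet, write her expectation as $c+g(x)$. The mean of $g^{2}$
under $q_{i}\D_{i}$ exceeds $s^{2}$. She announces $\lfloor4g(x)/s\rfloor$. The
eavesdropper's new expectation $c^{\prime}$ is an average of $c+g$ over the
inputs that make the same announcement, so $|c^{\prime}-c-g|\leq s/4$. Hence the
mean of $(c^{\prime}-c)^{2}$ under $q_{i}\D_{i}$ is at least $(3s/4)^{2}$.

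In both cases the contribution to the gain, conditioned on $i$, is
$\Omega(s^{2})$. The two messages use $O(\log B+\log1/s)=O(\log B)$ bits.
\end{proof}

Economic models often assume that the agents' signals are independent given an
unobserved state of nature. Such priors can have unbounded odds ratio, but one
message makes them nearly independent. In the next result $f$ is still an
arbitrary function of both signals.

\begin{corollary}
\label{hidden}Suppose $x$ and $y$ are independent given a hidden variable with
$k$ possible values. Then Alice and Bob can $(\eps,\delta)$-agree after
exchanging $O\left(  \left(  k+\eps^{-2/3}\log\frac{1}{\delta}\right)
\log\frac{k}{\eps\delta}\right)  $ bits.
\end{corollary}

\begin{proof}
Let $\tau=\eps\delta/18$. Bob announces his posterior probability for each
hidden value, rounded down to a multiple of $\tau/k$. Among the $y$'s that make
the same announcement, the distributions $\D(\cdot\mid y)$ are within variation
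distance $\tau$ of one another. So the posterior $P$ is within $\tau$ of the
product $Q$ of its marginals. The agents now run the protocol of Theorem
\ref{main} for $Q$, with parameters $\eps/2$ and $\delta/2$. The joint
distributions of inputs and transcript under $P$ and $Q$ are still within
$\tau$.

Let $e_{P},e_{Q}$ be one agent's final expectations computed under $P$ and $Q$,
and let $\chi=\operatorname{sign}(e_{P}-e_{Q})$. All three are functions of that
agent's input and the transcript. Hence
\[
\EX_{P}|e_{P}-e_{Q}|=\EX_{P}[(f-e_{Q})\chi]\leq\EX_{Q}[(f-e_{Q})\chi
]+2\tau=2\tau.
\]
By Markov's inequality, the two agents' discrepancies add up to more than
$\eps/2$ with probability at most $8\tau/\eps$. So under $P$, the agents differ
by more than $\eps$ with probability at most
$\delta/2+\tau+8\tau/\eps\leq\delta$.
\end{proof}

\subsection{Arbitrary Priors\label{PEEL}}

The factor $1/\delta$ in Aaronson's bound allows for long stretches of
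conversation in which each message rules out only a $\delta$ fraction of the
states. But the agents can work out such a stretch in advance. All they need to
discover is which of them would have been the first to say something surprising.

\begin{theorem}
\label{peel}For all $f,\D$, Alice and Bob can $(\eps,\delta)$-agree after
exchanging $O\left(  \frac{1}{\eps^{2}}\log\frac{1}{\delta}\log\log\frac
{4}{\delta}\right)  $ bits.
\end{theorem}

\begin{proof}
Let $L=\log_{2}\log_{2}(4/\delta)$ and $c=\EX[f]$. By Lemma \ref{iterate}, it is
enough to find a protocol whose gain per bit is $\Omega(\eps^{2}/L)$.

Start with the rectangle $X\times Y$. Call a row or column of positive mass in
the current rectangle \textit{high} if the conditional mean of $f$ on it, within
the rectangle, exceeds $c+\eps/2$. Call it \textit{low} if that mean is below
$c-\eps/2$. This defines four groups: high rows, low rows, high columns, and low
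columns. As long as some group covers $\D$-mass at least $\delta/16$ within the
rectangle, delete that group and recompute. There are at most $16/\delta$
deletions. Call the final rectangle the \textit{core}. Both agents can compute
all this without communicating.

Suppose first that the core has mass at least $1/2$. Each agent announces
whether its input survived. Conditioned on the core, both expectations are
within $\eps/2$ of $c$, except with probability at most
$4(\delta/16)/(1/2)=\delta/2$. So two bits give gain at least $1/2$.

Now suppose the core has mass less than $1/2$. Let $\chi(x,y)$ be $0$ on the
core. Elsewhere let it be $+1$ or $-1$, according as the deletion that removed
$(x,y)$ from the rectangle was high or low. Summing over the deletions,
\[
\EX[(f-c)\chi]\geq\eps/4.
\]
Each agent knows whether, when, and with what sign its own input was deleted. So
to compute $\chi$, it suffices to exchange $O(1)$ bits and compare two integers
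of size $O(1/\delta)$. By Theorem \ref{gt} and majority voting, for each
$j\geq1$ there is a public-coin protocol of length $O(jL)$ that announces a value
$\chi_{j}\in\{-1,0,1\}$ with $\Pr[\chi_{j}\neq\chi]\leq2^{-j}$.

Let $\chi_{0}=0$ and $\Delta_{j}=\chi_{j}-\chi_{j-1}$. Then
$\EX[\Delta_{j}^{2}]\leq12\cdot2^{-j}$, and
$\sum_{j\geq1}\EX[(f-c)\Delta_{j}]\geq\eps/4$. Since $\sum_{j}j^{-2}<2$, some
$j$ satisfies $\EX[(f-c)\Delta_{j}]\geq\eps/(8j^{2})$. For this $j$, have the
agents compute $\chi_{j}$ and $\chi_{j-1}$, and let $c^{\prime}$ be the
expectation of $f$ given the transcript and the public coins. By
Cauchy--Schwarz,
\[
\EX[(c^{\prime}-c)^{2}]\geq\frac{\EX[(c^{\prime}-c)\Delta_{j}]^{2}}
{\EX[\Delta_{j}^{2}]}=\frac{\EX[(f-c)\Delta_{j}]^{2}}{\EX[\Delta_{j}^{2}]}
\geq\frac{2^{j}\eps^{2}}{768j^{4}}.
\]
Some fixing of the public coins does at least as well. The length is $O(jL)$,
and $2^{j}/j^{5}$ is bounded away from $0$, so the gain per bit is
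$\Omega(\eps^{2}/L)$.
\end{proof}

\section{Computational Complexity\label{COMPUT}}

We now adopt the computational model of \cite{aaronson}. The agents have no
description of $f$ or $\D$. They have subroutines that evaluate $f$, that sample
from $\D(\cdot\mid x)$ for any $x$, and that sample from $\D(\cdot\mid y)$ for
any $y$. We count calls to these subroutines. The agents \textit{simulate a
protocol with bias} $\zeta$ if the joint distribution of their inputs and
transcript is within variation distance $\zeta$ of the one that true Bayesians
would produce.

Aaronson's agents approximate their expectations on a tree of samples, and then
hide the errors under noise. The errors compound from level to level, which is
what makes the tree so large. We avoid errors altogether, by choosing the noise
to be exactly the noise that sampling produces anyway.

Let $R=\lceil1/(\delta\eps^{2})\rceil$ and $N=4R$. In the \textit{binomial
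protocol} the agents alternate. The one who speaks at step $t$, with current
expectation $e_{t}$, flips $N$ coins of bias $e_{t}$ and sends the number of
heads $m_{t}$.

\begin{theorem}
\label{sim}For all $f,\D$, Bayesians following the binomial protocol
$(\eps,\delta)$-agree after $t$ messages, for some $t\leq R$. The first $R$
messages can be simulated with bias $0$ using at most $2(15R)^{2R}$ subroutine
calls in expectation. They can be simulated with bias $\zeta$ using at most
$2(15R)^{2R}/\zeta$ calls per agent in the worst case.
\end{theorem}

\begin{proof}
\textbf{(I) Agreement.} Let $c_{t}$ be the eavesdropper's expectation after $t$
messages, and let $\Vert\cdot\Vert_{2}$ denote root mean square. Since
$c_{t}=\EX[e_{t}\mid m_{1},\ldots,m_{t}]$, it predicts $e_{t}$ at least as well
as $m_{t}/N$ does. Hence
\[
\Vert e_{t}-c_{t}\Vert_{2}\leq\Vert e_{t}-m_{t}/N\Vert_{2}\leq\frac{1}
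{4\sqrt{R}}.
\]
Since $(c_{t})$ is a martingale in $[0,1]$, some $t\in\{1,\ldots,R\}$ has
$\Vert c_{t+1}-c_{t}\Vert_{2}\leq1/(2\sqrt{R})$. After message $t$, the two
agents' expectations are $e_{t}$ and $e_{t+1}$. By the triangle inequality
$\Vert e_{t}-e_{t+1}\Vert_{2}\leq1/\sqrt{R}\leq\eps\sqrt{\delta}$, so the agents
$(\eps,\delta)$-agree by Chebyshev's inequality.

\textbf{(II) Simulation.} Write $m_{<t}=(m_{1},\ldots,m_{t-1})$. We define a
recursive procedure $\mathrm{Speak}_{t}$, stated here for Alice; Bob's is
symmetric. On input $(x,m_{<t})$, it repeats the following attempt until $N$
attempts have succeeded.

\begin{enumerate}
\item[(1)] Sample $y$ from $\D(\cdot\mid x)$.

\item[(2)] Go through Bob's turns $u<t$ in increasing order, running
$\mathrm{Speak}_{u}(y,m_{<u})$ for each. Abandon the attempt as soon as an
output differs from $m_{u}$.

\item[(3)] If all the outputs matched, the attempt succeeds. Flip a coin of bias
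$f(x,y)$.
\end{enumerate}

\noindent It then outputs the number of heads.

We claim by induction on $t$ that, for every input and history of positive
probability, $\mathrm{Speak}_{t}$ halts almost surely and has the same output
distribution as a Bayesian. Let $m=m_{<t}$, and factor the probability of $m$
given $(x,y)$ as $p_{m}(x)q_{m}(y)$, where $p_{m}$ is the product of the
probabilities of Alice's messages and $q_{m}$ is the product for Bob's. A
recursive call is made only after all earlier outputs have matched, so its
arguments also have positive probability. By induction, a sampled $y$ survives
step (2) with probability $q_{m}(y)$. The surviving $y$'s are therefore
independent samples from Alice's exact posterior, and each coin lands heads with
probability $e_{t}$. This proves the claim.

\textbf{(III) Running time.} An unlikely history takes many attempts to match,
but it is correspondingly unlikely to arise, and the two effects cancel. Let
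$C_{t}(x,m)$ be the expected number of subroutine calls made by
$\mathrm{Speak}_{t}(x,m)$. An attempt succeeds with probability
$\EX[q_{m}\mid x]$. So by Wald's identity,
\[
C_{t}(x,m)\leq\frac{N}{\EX[q_{m}\mid x]}\Bigl(2+\sum_{u}\EX[q_{m_{<u}
}(y)\,C_{u}(y,m_{<u})\mid x]\Bigr),
\]
where $u$ ranges over Bob's turns before $t$. Let $\bar{C}_{t}$ be the mean of
$C_{t}$ over the real conversation. The pair $(x,m)$ occurs with probability
$\Pr[x]\,p_{m}(x)\EX[q_{m}\mid x]$, so the denominator cancels when we average.
Put $A=N+1$. We have $p_{m}\leq p_{m_{<u}}\leq1$, and each prefix $m_{<u}$ has at
most $A^{t-u}$ extensions $m$. Therefore
\[
\bar{C}_{t}\leq2A^{t}+\sum_{u<t}A^{t-u+1}\bar{C}_{u}.
\]
It follows by induction that $\bar{C}_{t}\leq(3A)^{2t}$, since the right-hand
side is then at most $(3A)^{2t}(2/9+\sum_{d\geq1}9^{-d})$. As $3A\leq15R$, the
first $R$ messages take at most $2(15R)^{2R}$ calls in expectation.

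Finally, let each agent give up and send arbitrary messages when it is about to
exceed $2(15R)^{2R}/\zeta$ calls. By Markov's inequality, this changes the
transcript with probability at most $\zeta$.
\end{proof}

\section{Discussion\label{OPEN}}

For independent inputs, the $1/\eps^{2}$ cost of agreement turns out to be
avoidable. The statement we would most like to have is the true exponent of
$1/\eps$ for arbitrary priors, and we have not obtained it. Here is what
remains.

\begin{itemize}
\item Can the dependence on $K$ be removed from Theorem \ref{main}? Our proof
controls $z(x)$, which is Alice's distance from the target multiplied by
$r_{q}(x)$. If her input nearly rules out Bob's message, then $z(x)$ can be tiny
while she is far from the target. For arbitrary priors and fixed $\delta$, we
cannot prove even an $o(1/\eps^{2})$ upper bound. What our results do show is
that any $\Omega(1/\eps)$ lower bound must use strongly correlated inputs.

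\item Is $2/3$ the right exponent for independent inputs? We have no lower bound
beyond Aaronson's $\Omega(\log1/\eps)$. Our loss comes from preparing for just
one of Alice's roughly $s/\eps$ possible replies. A short message that prepared
for a constant fraction of them, by probability, would give a polylogarithmic
protocol.

\item Can an agreement protocol be simulated in time polynomial in $1/\eps$ and
$1/\delta$? Can the slicing protocol be simulated at all in time independent of
the input length? Theorem \ref{main} is a statement about communication only,
since the saddle point theorem does not tell Bob how to find his message
efficiently.
\end{itemize}

\end{document}
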